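\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\fh}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\tE}{t_{\mathrm E}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Out-of-time-ordered correlators of mean-field bosons\\ up to the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a many-body system with a classical limit, out-of-time-ordered correlators (OTOCs) are expected to follow the linearized classical flow until the Ehrenfest time. We prove this for $N$ mean-field bosons in $\R^3$. First we identify the limit of the OTOC between one particle and the whole gas, with an error $e^{Ct}/N$ that is optimal in $N$. This improves the bound $N^{-1/2}e^{e^{Ct}}$ of Lemm and Rademacher and corrects their formula, which misses a variance term. For a class of interactions containing the Coulomb potential, we then expand the OTOC to all orders in $e^{2\lambda t}/N$, where $\lambda$ bounds the growth rate of the Bogoliubov dynamics. The expansion holds for $t\le(1-\delta)(2\lambda)^{-1}\log N$ and every $\delta>0$. Finally, we construct condensates for which the many-body OTOC grows like $e^{2\lambda t}$ throughout this window.
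\end{abstract}

\section{Introduction}

A basic question in quantum chaos is how classical instability shows up in quantum dynamics. A standard diagnostic is the out-of-time-ordered correlator $-\langle\psi,[A(t),B]^2\psi\rangle$, which goes back to Larkin and Ovchinnikov \cite{LO}. Replacing the commutator by a Poisson bracket suggests that it grows like $e^{2\lambda t}$, with $\lambda$ a classical instability exponent, until quantum fluctuations have become macroscopic. For $N$ bosons the effective Planck constant is $1/N$, so the growth should last for a time of order $\log N$, the time scale of fast scrambling \cite{SeSu}. Semiclassical arguments and numerics support this picture \cite{RUR,HGUR,SSUR}; see \cite{UR} for a review.

Lemm and Rademacher \cite{LR} connected OTOCs of mean-field bosons to Bogoliubov theory. Their error bound $N^{-1/2}e^{e^{Ct}}$ is small only for times of order $\log\log N$, and they left open whether the OTOC ever grows exponentially. In this paper we establish the correspondence up to any fixed fraction of the Ehrenfest time, and we prove that exponential growth occurs.

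\subsection{Hamiltonian.}
Let $\fh=L^2(\R^3)$. On $\fh^{\otimes N}$ we consider
\[
H_N=\sum_{j=1}^N(-\Delta_j)+\frac1N\sum_{1\le j<l\le N}v(x_j-x_l),
\]
where $v$ is real and even. As in \cite{LR}, we always assume
\begin{equation}\label{V}
v^2\le C(1-\Delta).
\end{equation}
For the results on the Ehrenfest time we also need the smoothing estimate
\begin{equation}\label{S}
\int_0^1\|v\,e^{is\Delta}f\|^2\,ds\le C\|f\|^2\qquad (f\in\fh).
\end{equation}
Both conditions hold if $|v(x)|\le C(1+|x|^{-1})$, by Hardy's inequality and Kato smoothing \cite{KY}. They also hold if $v\in L^3+L^\infty$, by the Sobolev and endpoint Strichartz inequalities \cite{KT}.

\subsection{Initial state and Hartree equation.}
The reference state is the condensate $\psi_N=\varphi^{\otimes N}$, with $\varphi\in H^1(\R^3)$ and $\|\varphi\|=1$. Under \eqref{V}, the Hartree equation
\[
i\partial_t\varphi_t=h_t\varphi_t,\qquad h_t=-\Delta+V_t,\qquad V_t=v*|\varphi_t|^2,\qquad\varphi_0=\varphi,
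\]
has a unique solution in $C(\R;H^1)$, and $\sup_t\|\varphi_t\|_{H^1}<\infty$; see \cite{RoS}.

\subsection{Observables and summary of main results.}
We write $O^{(j)}$ for a one-body operator $O$ acting on particle $j$. For bounded self-adjoint $A,B$ on $\fh$ we set
\[
A_t^{(j)}=e^{itH_N}A^{(j)}e^{-itH_N},\qquad \cB=\sum_{j=1}^NB^{(j)},\qquad Z_t=i[A_t^{(1)},\cB].
\]
The OTOC of \cite{LR} is
\[
C_N(t)=\langle\psi_N,Z_t^2\psi_N\rangle .
\]
(The centering constants used there drop out of the commutator.)

\textbf{Theorem \ref{thm:rate}} shows that $Z_t$ acts like an explicit one-body commutator $D_t$ on the first particle. It gives $C_N(t)=\|D_t\varphi\|^2+O(e^{Ct}/N)$ under weaker assumptions than those of \cite{LR}. The limit is not the one stated there; see Remark \ref{rem:LR}.

\textbf{Theorem \ref{thm:ehr}} replaces the Gronwall constant by the growth rate $\lambda$ of the Bogoliubov dynamics and expands $C_N(t)$ to all orders. The leading order reads
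\[
\boxed{\;C_N(t)=\|D_t\varphi\|^2+O\Big(\frac{e^{4\lambda t}}N\Big)\qquad\text{for }0\le t\le(1-\delta)\frac{\log N}{2\lambda}.\;}
\]

\textbf{Theorem \ref{thm:growth}} provides examples, such as attractive Yukawa or Gaussian interactions, in which $C_N(t)\sim\kappa e^{2\lambda t}$ with $\kappa>0$. They also show that the rate $1/N$ is optimal and that $D_t$ ceases to describe $Z_t$ after the time $(2\lambda)^{-1}\log N$.

\begin{remark}[Connection to other mean-field results]
For bounded $v$, Erd\H os and Schlein \cite{ES} proved exponential upper bounds on commutators. For reduced densities, the rate $e^{Ct}/N$ under \eqref{V} is due to Chen, Lee and Schlein \cite{CLS}. Expansions to all orders were obtained by Ginibre and Velo \cite{GV} for coherent states and, for bounded $v$, by Paul and Pulvirenti \cite{PP} and by Bo\ss mann, Petrat, Pickl and Soffer \cite{BPPS}. Better time dependence is known when the condensate disperses \cite{NRS} or is stationary and stable \cite{BBM}. We know of no earlier result for this model that reaches the time scale set by the instability exponent, or that proves exponential growth of an OTOC.
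\end{remark}

\section{Setup and main results}

Throughout, times are nonnegative. Constants may depend on $v,\varphi,A,B$ and on fixed parameters such as $m,J,\delta$, but not on $N$ or on time. We write $p=|\varphi\rangle\langle\varphi|$, $q=1-p$ and $\omega(O)=\langle\varphi,O\varphi\rangle$.

\subsection*{Bogoliubov dynamics}
Let $u_t$ solve $i\partial_tu_t=h_tu_t$ with $u_0=1$, so that $\varphi_t=u_t\varphi$. A perturbation $\eta$ of $\varphi_t$ changes the mean-field potential, to first order, by
\[
W_t[\eta]=v*2\Re(\overline{\varphi_t}\,\eta).
\]
The Bogoliubov equation is the linearized Hartree equation projected onto $\{\varphi_t\}^\perp$,
\begin{equation}\label{bog}
i\partial_t\eta_t=h_t\eta_t+\big(1-|\varphi_t\rangle\langle\varphi_t|\big)W_t[\eta_t]\varphi_t,\qquad \eta_t\perp\varphi_t .
\end{equation}
We call $\lambda>0$ a \emph{growth bound} if there is a $C$ such that all solutions satisfy
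\begin{equation}\label{L}
\|\eta_t\|\le Ce^{\lambda|t-s|}\|\eta_s\|\qquad(s,t\ge0).
\end{equation}
A growth bound always exists, by Lemma \ref{lem:one}. The associated \emph{Ehrenfest time} is
\[
\tE=\frac{\log N}{2\lambda}.
\]

Let $\eta_t$ solve \eqref{bog} with $\eta_0=-iqB\varphi$. The effective commutator is
\begin{equation}\label{D}
D_t=i[a_t,b_t],\qquad a_t=u_t^*Au_t,\qquad b_t=B+\int_0^tu_s^*W_s[\eta_s]u_s\,ds .
\end{equation}
The integral is the response of the mean field to the perturbation generated by $B$. Integrating \eqref{bog} gives
\begin{equation}\label{mean}
\eta_t=-iu_tqb_t\varphi,\qquad\text{and hence}\qquad \omega(D_t)=-2\Re\langle A\varphi_t,\eta_t\rangle .
\end{equation}

\subsection*{First main result: the limit and the optimal rate}

\begin{theorem}[OTOC asymptotics]\label{thm:rate}
Assume \eqref{V} and $\varphi\in H^1$. Let $A,B$ be self-adjoint and bounded on both $L^2$ and $H^1$. For every $m\in\mathbb N$ there is a $C$ such that, for all $N$ and $t$,
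\[
\big|\langle\psi_N,Z_t^m\psi_N\rangle-\omega(D_t^m)\big|\le\frac{Ce^{Ct}}N,\qquad
\big\|(Z_t-D_t^{(1)})\psi_N\big\|\le\frac{Ce^{Ct}}{\sqrt N}.
\]
\end{theorem}

In \cite[Theorem 2.1]{LR} it is assumed that $\varphi\in H^4$ and that $A,B$ are bounded on $H^2$ and real, i.e., commute with complex conjugation. By duality and interpolation, those assumptions imply ours.

\begin{remark}[Comparison with the formula of Lemm and Rademacher]\label{rem:LR}
Our limit is
\[
\lim_{N\to\infty}C_N(t)=\omega(D_t)^2+\|qD_t\varphi\|^2 .
\]
The formula in \cite[Theorem 2.1]{LR} accounts only for the first term, and it is not correct as stated. This can be checked for $v=0$. Then $Z_t=D_t^{(1)}$ and $C_N(t)=\|D_t\varphi\|^2$ for every $N$, whereas that formula gives $-\omega(D_t)^2$. If $A,B,\varphi$ are real and $[A,B]\varphi\neq0$, the first quantity has a positive limit as $t\downarrow0$ and the second tends to zero.

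The discrepancy arises in the first display of \cite[Section 7]{LR} that uses permutation symmetry. There the tagged particle is averaged independently in the two factors of $Z_t^2$. This replaces $Z_t$ by the collective commutator
\[
\overline Z_t=\frac1N\sum_{j=1}^Ni[A_t^{(j)},\cB],
\]
which we treat in Corollary \ref{cor}.
\end{remark}

\subsection*{Additional main results: Ehrenfest time and exponential growth}

\begin{theorem}[Expansion up to the Ehrenfest time]\label{thm:ehr}
Assume \eqref{V}, \eqref{S} and $\varphi\in H^1$, and let $\lambda$ be a growth bound. Let $A,B$ be bounded and self-adjoint. There are $N$-independent functions $c_{m,j}$ with
\[
c_{m,0}(t)=\omega(D_t^m),\qquad |c_{m,j}(t)|\le C_{m,j}\,e^{(m+2j)\lambda t},
\]
such that the following holds. For all $m\ge1$, $J\ge0$ and $\delta\in(0,1)$ there is a $C$ such that, for all $N$ and $0\le t\le(1-\delta)\tE$,
\begin{align}
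\Big|\langle\psi_N,Z_t^m\psi_N\rangle-\sum_{j=0}^J\frac{c_{m,j}(t)}{N^j}\Big|&\le Ce^{m\lambda t}\Big(\frac{e^{2\lambda t}}N\Big)^{J+1},\label{ehr1}\\
\big\|(Z_t-D_t^{(1)})\psi_N\big\|&\le\frac{Ce^{2\lambda t}}{\sqrt N}.\label{ehr2}
\end{align}
\end{theorem}

No regularity of $A$ and $B$ is needed here. Since the same $\lambda$ appears in the hypothesis and in the error, growth of the Bogoliubov dynamics can be transferred to the many-body system on the whole window.

\begin{theorem}[Exponential growth of the OTOC]\label{thm:growth}
Let $v_0\in L^1(\R^3)$ be real and radial, satisfy \eqref{V} and \eqref{S}, and have $\int v_0<0$. Let $v=\gamma v_0$ with $\gamma$ sufficiently large. Then there are a positive normalized $\varphi\in H^4$, a growth bound $\lambda>0$ and a real $f_*\in L^2\setminus\{0\}$ with the following properties.
\begin{enumerate}
\item[(i)] Let $A,B$ be bounded, self-adjoint and real, with $\langle f_*,A\varphi\rangle\langle f_*,B\varphi\rangle\ne0$. There is a $\kappa>0$ such that, for every $\delta\in(0,1)$ and $0\le t\le(1-\delta)\tE$,
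\[
C_N(t)=\kappa e^{2\lambda t}\Big(1+O\big((1+t^2)e^{-\lambda t}\big)+O\big(e^{2\lambda t}/N\big)\Big).
\]
\item[(ii)] For the same $A,B$, the ratio $\langle\psi_N,Z_t\psi_N\rangle/\omega(D_t)$ tends to $1$ if $t\to\infty$ with $t\le(1-\delta)\tE$. It tends to $0$ if $t-\tE\to\infty$.
\item[(iii)] For $A=B=p$ we have $D_t=0$ and $\liminf_{N\to\infty}NC_N(t)>0$ for all small $t>0$.
\end{enumerate}
\end{theorem}

Since $f_*\varphi\not\equiv0$, in (i) one can take $A=B$ to be multiplication by a suitable function in $C_c^\infty$. Then $C_N(0)=0$, and $C_N$ reaches the order $N^{1-\delta}$ at time $(1-\delta)\tE$. For comparison, the variance of $\cB$ in $\psi_N$ is of order $N$.

\begin{corollary}[Collective OTOC]\label{cor}
The difference $|\langle\psi_N,\overline Z_t^{\,2}\psi_N\rangle-\omega(D_t)^2|$ is at most $Ce^{Ct}/N$ in the setting of Theorem \ref{thm:rate}, and at most $Ce^{4\lambda t}/N$ in the setting of Theorem \ref{thm:ehr}.
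\end{corollary}

\begin{remark}[Methods]
The proofs use several ideas from the literature.
\begin{enumerate}
\item[(i)] We count excitations as in \cite{Pickl,LNS}, and Lemma \ref{lem:crude} is a standard bound of the type proved in \cite{RoS}. Using parity to pass from $N^{-1/2}$ to $N^{-1}$ is an idea found in \cite{CLS}. The additional point in Theorem \ref{thm:rate} is that the singularity of $v$ can be absorbed by one derivative on the tagged particle.
\item[(ii)] For Theorem \ref{thm:ehr} we expand observables and not states, as in the long-time Egorov theorem \cite{BR}. We use the Hoeffding decomposition \cite{Hoe}, which gives a hierarchy dual to the one for correlation errors in \cite{PPS,PP}. Kato smoothing was used for Heisenberg expansions in \cite{FKS}. Beating a crude Gronwall constant by a high-order expansion is Grenier's idea \cite{Gre}; see \cite{HN} for classical particles. We combine these with a bootstrap on the number of excitations, which yields the sharp time scale.
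\item[(iii)] The condensates in Theorem \ref{thm:growth} are perturbations of the cubic NLS soliton. Their linear analysis follows a classical route; see \cite{CGNT}.
\end{enumerate}
\end{remark}

\subsection*{Structure of the paper}
Sections \ref{sec:one} and \ref{sec:many} collect one-body and many-body estimates. The three theorems are proved in Sections \ref{sec:rate}, \ref{sec:ehr} and \ref{sec:growth}, and the corollary in Section \ref{sec:cor}.

\section{Properties of the Bogoliubov dynamics}\label{sec:one}

Let $p_j,q_j$ be the projections $p,q$ acting on particle $j$, and let $\omega_j$ be the partial expectation in the state $\varphi$ of particle $j$. Thus $\omega_j$ is a contraction, and $\omega_jE=0$ if and only if $p_jEp_j=0$. Put $\widehat V_t=u_t^*V_tu_t$ and
\[
w_{12}(t)=(u_t\otimes u_t)^*v(x_1-x_2)(u_t\otimes u_t)-\widehat V_t^{(1)}-\widehat V_t^{(2)}+\omega(\widehat V_t).
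\]
This operator is symmetric in the two particles, and $\omega_1w_{12}=\omega_2w_{12}=0$.

\begin{lemma}\label{lem:one}
Assume \eqref{V}. Then $\|\widehat V_t\|+\|w_{12}(t)p_1\|\le C$ and
\[
\|u_t^{\pm1}\|_{H^1\to H^1}+\|w_{12}(t)(1-\Delta_1)^{-1/2}\|\le Ce^{Ct}.
\]
Equation \eqref{bog} is well posed in $L^2$ and in $H^1$, and in either norm $\|\eta_t\|\le e^{C|t-s|}\|\eta_s\|$. If $A,B$ are bounded on $H^1$, then $a_t$, $b_t$ and $\dot b_t$ are bounded by $Ce^{Ct}$ on $L^2$ and on $H^1$.
\end{lemma}

\begin{proof}
By \eqref{V}, $\sup_y\|v(\cdot-y)f\|\le C\|f\|_{H^1}$. The Cauchy--Schwarz inequality and the product rule give
\begin{equation}\label{conv}
\|v*(fg)\|_\infty\le C\|f\|_{H^1}\|g\|,\qquad \|v*(fg)\|_{W^{1,\infty}}\le C\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
So the equations for $u_t$ and $\eta_t$ are perturbations of the free Schr\"odinger equation that are uniformly bounded on $L^2$ and on $H^1$. Gronwall's inequality gives the bounds on $u_t$ and $\eta_t$. The other bounds follow from these, from \eqref{conv}, and from $\sup_t\|u_t\varphi\|_{H^1}<\infty$.
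\end{proof}

We also need the Bogoliubov dynamics on observables. Define a linear map $L(s)$ on bounded operators by
\[
(L(s)O)^{(1)}=\omega_2\big(i[w_{12}(s),O^{(2)}]\big).
\]
It satisfies $\omega(L(s)O)=0$. If $O$ is self-adjoint and $\eta=-iu_sqO\varphi$, then evaluating $\omega_2$ gives
\begin{equation}\label{LO}
L(s)O=-u_s^*W_s[\eta]u_s+\omega\big(u_s^*W_s[\eta]u_s\big).
\end{equation}
In particular $L(s)q=0$, and by \eqref{mean}
\begin{equation}\label{Y}
L(s)b_s=-Y_s,\qquad\text{where } Y_s:=\dot b_s-\omega(\dot b_s).
\end{equation}
Let $L_j(s)$ denote $L(s)$ acting on the $j$-th factor of a many-body operator. By Lemma \ref{lem:one} these maps are bounded uniformly in $s$. Maps with different $j$ commute. Operator-valued integrals and derivatives are always taken in the weak sense.

\begin{lemma}\label{lem:tensor}
Let $\lambda$ be a growth bound. If bounded operators $E(s)$ on $\fh^{\otimes(k+1)}$ solve $-\partial_sE=\sum_{j=2}^{k+1}L_j(s)E$, then
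\[
\|E(s)\|\le C^ke^{k\lambda(t-s)}\|E(t)\|\qquad(0\le s\le t).
\]
\end{lemma}

\begin{proof}
Suppose first that self-adjoint one-body operators $O(s)$ solve $-\partial_sO=L(s)O$. By \eqref{LO}, the function $-iu_sqO(s)\varphi$ solves \eqref{bog}. So \eqref{L} and \eqref{conv} give
\begin{equation}\label{slice}
\|L(s)O(s)\|\le Ce^{\lambda(t-s)}\|O(t)\|.
\end{equation}
By linearity this holds for all bounded $O(t)$.

Next let $E(s)$ act on $\mathcal K\otimes\fh$, with $\mathcal K$ a separable Hilbert space, and solve $-\partial_sE=F(s):=(\mathrm{id}\otimes L(s))E(s)$. The partial matrix elements of $E(s)$ between unit vectors of $\mathcal K$ solve the one-body equation. Hence those of $F(s)$ are bounded by $Ce^{\lambda(t-s)}\|E(t)\|$, by \eqref{slice}. By \eqref{LO} they lie in the commutative algebra $u_s^*L^\infty(\R^3)u_s$. After conjugation by $u_s$, the operator $F(s)$ is therefore multiplication by a function with values in the bounded operators on $\mathcal K$. The norm of such an operator is the supremum of the norms of its partial matrix elements (cf.\ \cite[Theorem 3.9]{Pau}). Thus $\|F(s)\|\le Ce^{\lambda(t-s)}\|E(t)\|$. Integrating and using $\lambda>0$ gives the same bound for $E(s)$.

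The propagator in the lemma is a product of $k$ commuting propagators of this kind.
\end{proof}

\section{Many-body time evolution}\label{sec:many}

We call particle $1$ the tagged particle and the others the bath. We work on the subspace $\cH\subset\fh^{\otimes N}$ of vectors that are symmetric in the bath. Set
\[
\cN=\sum_{j=2}^Nq_j,\qquad \nu=\frac{\cN+1}N,\qquad\text{so that}\quad \frac1N\le\nu\le1 .
\]
For an operator $E$ on particles $1,\dots,k+1$ let
\[
\mu_k(E)=N^{-k}\sum_{\substack{j_1,\dots,j_k\ge2\\ \text{distinct}}}E_{1j_1\dots j_k},
\]
where the subscripts name the particles on which $E$ acts. We call $E$ \emph{centered} if $\omega_jE=0$ for $j=2,\dots,k+1$.

We can write $E$ as a sum of $4^k$ \emph{blocks} $PEP'$, where each of $P,P'$ is a product of one factor $p_j$ or $q_j$ for every $j=2,\dots,k+1$. If $P$ contains $d$ factors $q$ and $P'$ contains $d'$, the block has \emph{degree} $d+d'$. The nonzero blocks of a centered operator have degree at least $k$.

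\begin{lemma}\label{lem:block}
The operator $\mu_k(PEP')$ changes $\cN$ by $d-d'$, and for $\xi\in\cH$
\[
\|\mu_k(PEP')\xi\|\le C_k\|PEP'\|\,\|\nu^{(d+d')/2}\xi\|.
\]
In particular, $\|\mu_k(E)\xi\|\le C_k\|E\|\,\|\nu^{k/2}\xi\|$ if $E$ is centered.
\end{lemma}

\begin{proof}
The first claim is immediate. For $\chi,\xi\in\cH$, symmetry gives
\[
|\langle\chi,\mu_k(PEP')\xi\rangle|\le\|PEP'\|\,\|P\chi\|\,\|P'\xi\|.
\]
If $\cN\xi=n\xi$, symmetry also gives
\[
\|P'\xi\|^2\le\frac{n(n-1)\cdots(n-d'+1)}{(N-1)\cdots(N-d')}\|\xi\|^2\le\Big(\frac{n+1}N\Big)^{d'}\|\xi\|^2 .
\]
Use the same bound for $\chi$ in the sector $\cN=n+d-d'$, and sum over $n$.
\end{proof}

\subsection{Fluctuation dynamics}
Let $U(t)$ be $(u_t^{\otimes N})^*e^{-itH_N}$ multiplied by a phase, and let $U(t,s)=U(t)U(s)^*$. Then
\[
A_t^{(1)}=U(t)^*a_t^{(1)}U(t).
\]
We choose the phase so that $i\partial_tU=GU$ with
\[
G(t)=\frac1N\sum_{j<l}w_{jl}(t)-\frac1N\sum_j\widehat V_t^{(j)}=G_{\rm b}+G_{\rm tag},
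\]
where
\[
G_{\rm b}=\frac N2\mu_2(w_{23})-\mu_1(\widehat V^{(2)}),\qquad G_{\rm tag}=\mu_1(w_{12})-\frac1N\widehat V^{(1)} .
\]
For fixed $N$, the operator $G(t):H^1\to L^2$ is bounded and strongly continuous. The form domain of $H_N$ is $H^1$. So for $\xi\in H^1$ the map $t\mapsto U(t,s)\xi$ is continuous in $H^1$ and $C^1$ in $L^2$. The projections $p_j$ also preserve $H^1$. We differentiate only on such vectors and extend the resulting bounds by density.

Let $U_{\rm b}(t,s)$ be the propagator of $G_{\rm b}$. It has the same properties, because it arises in the same way from the bath Hamiltonian $\sum_{j\ge2}(-\Delta_j+V_t(x_j)/N)+N^{-1}\sum_{2\le j<l}v(x_j-x_l)$.

Let $G_d$ be the part of $G$ that changes $\cN$ by $d$, where $|d|\le2$. For $d\neq0$, every contributing block contains a factor $p_j$ and is therefore bounded uniformly in time. Since $w$ is centered, Lemma \ref{lem:block} gives
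\begin{equation}\label{Gd}
\|G_{\pm2}\xi\|\le C\|(\cN+1)\xi\|,\qquad \|G_{\pm1}\xi\|\le CN^{-1/2}\|(\cN+1)^{3/2}\xi\|.
\end{equation}
The same holds for $G_{\rm b}$.

\begin{lemma}\label{lem:crude}
There is a $\Lambda>0$ such that, for all $k\in\mathbb N$ and $\xi\in\cH$,
\[
\|\nu^{k/2}U(t,s)\xi\|\le C_ke^{\Lambda k|t-s|}\|\nu^{k/2}\xi\|.
\]
The same holds for $U_{\rm b}$.
\end{lemma}

\begin{proof}
Let $f(n)=(n+k+1)^{k/2}$. If $|d|\le2$ and $n,n+d\ge0$, then $|f(n+d)-f(n)|\le Ckf(n)/(n+1)$ with $C$ independent of $k$. With \eqref{Gd} and $\nu\le1$ this gives
\begin{equation}\label{fG}
\|[f(\cN),G]\xi\|\le\Lambda k\|f(\cN)\xi\|.
\end{equation}
Since $G$ is symmetric, the claim follows from Gronwall's inequality for $\|f(\cN)U(t,s)\xi\|$.
\end{proof}

\subsection{Smoothing estimates}

\begin{lemma}\label{lem:smooth}
Assume \eqref{V} and \eqref{S}, and let $I$ be a time interval of length at most one.
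\begin{enumerate}
\item[(a)] For every $\xi\in L^2$ we have $\int_I\|w_{jl}(s)\xi\|^2ds\le C\|\xi\|^2$.
\item[(b)] If $\xi\in\cH\cap H^1$, $\xi_s=U(s,s_0)\xi$ and $k\in\mathbb N_0$, then
\[
\int_I\|\nu^{k/2}\partial_s\xi_s\|\,ds\le C_kN^2\sup_{s\in I}\|\nu^{k/2}\xi_s\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying \eqref{S} in the relative coordinate gives $\int_I\|v(x_j-x_l)e^{is(\Delta_j+\Delta_l)}\xi\|^2ds\le C\|\xi\|^2$. Since $V_s$ is uniformly bounded, Duhamel's formula on $I$ and Minkowski's inequality let us replace the free propagator by $u_s\otimes u_s$. The other terms of $w_{jl}$ are bounded.

(b) Let $\zeta_s=f(\cN)\xi_s$ with $f$ as in the previous proof, and let $I'=[s_1,s_2]\subset I$. Write $\zeta_s=\zeta_{s_1}+\int_{s_1}^s\dot\zeta_r\,dr$. Part (a) and Minkowski's inequality give
\[
\|G\zeta\|_{L^1(I')}\le CN|I'|^{1/2}\big(\sup_I\|\zeta\|+\|\dot\zeta\|_{L^1(I')}\big).
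\]
By \eqref{fG}, $\|\dot\zeta\|\le\|G\zeta\|+\Lambda k\|\zeta\|$. So if $|I'|\le cN^{-2}$ with $c$ small, then $\|\dot\zeta\|_{L^1(I')}\le C_k\sup_I\|\zeta\|$. Now cover $I$ by $O(N^2)$ such intervals.
\end{proof}

\section{Optimal rate: Proof of Theorem \ref{thm:rate}}\label{sec:rate}

\subsection*{Step 1}
We set up a calculus that keeps track of parity. The operators below act on $\cH$ and may depend on $N$, on $t$, and on further times in $[0,t]$. Write $X=\mathcal O(N^{-\alpha})$ if for every $k$ there are $k'$ and $C$ such that
\[
\|(\cN+1)^kX(\cN+1)^{-k'}\|\le Ce^{Ct}N^{-\alpha}.
\]
Let $\Pi=(-1)^{\cN}$ and $X^\pm=\frac12(X\pm\Pi X\Pi)$. We call $X$
\begin{align*}
&\text{\emph{tame} if }X^+=\mathcal O(1)\text{ and }X^-=\mathcal O(N^{-1/2}),\\
&\text{\emph{small} if }X^+=\mathcal O(N^{-1})\text{ and }X^-=\mathcal O(N^{-1/2}).
\end{align*}
Tame operators form an algebra, and small operators form a two-sided ideal in it. Both classes are stable under time integration over subintervals of $[0,t]$. The parity of a block is that of its degree. So if $\|E\|\le Ce^{Ct}$, Lemma \ref{lem:block} shows:
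\begin{itemize}
\item $\mu_k(E)$ is tame;
\item $\mu_k(E)$ is small if all nonzero blocks of $E$ have degree at least $1$;
\item $N\mu_k(E)$ is tame if all nonzero blocks of $E$ have degree at least $2$.
\end{itemize}

Let $S=(1-\Delta_1)^{1/2}$. Write $X\approx\widetilde X$ if $X$, $\widetilde X$ and $S\widetilde XS^{-1}$ are tame and $(X-\widetilde X)S^{-1}$ is small. This relation respects sums and time integrals. It respects products because
\[
(X_1X_2-\widetilde X_1\widetilde X_2)S^{-1}=X_1(X_2-\widetilde X_2)S^{-1}+(X_1-\widetilde X_1)S^{-1}\,S\widetilde X_2S^{-1}.
\]

\subsection*{Step 2}
We decouple the tagged particle by showing that
\begin{equation}\label{dec}
U(s,r)\approx U_{\rm b}(s,r)\qquad(r,s\in[0,t]).
\end{equation}
Both propagators are $\mathcal O(1)$ by Lemma \ref{lem:crude}. The generators of $U$ and $\Pi U\Pi$ differ by $2(G_1+G_{-1})$, which is $\mathcal O(N^{-1/2})$ by \eqref{Gd}. By Duhamel's formula $U$ is tame, and so is $U_{\rm b}$. Since $S$ commutes with $U_{\rm b}$,
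\[
\big(U(s,r)-U_{\rm b}(s,r)\big)S^{-1}=-i\int_r^sU(s,\sigma)\,G_{\rm tag}(\sigma)S^{-1}\,U_{\rm b}(\sigma,r)\,d\sigma .
\]
The operator $w_{12}S^{-1}$ is centered, and it is bounded by Lemma \ref{lem:one}. So $G_{\rm tag}S^{-1}$ is small, which proves \eqref{dec}. In particular
\[
A_t^{(1)}\approx U_{\rm b}(0,t)a_t^{(1)}U_{\rm b}(t,0)=a_t^{(1)}.
\]

\subsection*{Step 3}
The fluctuations of $\cB$ are of size $\sqrt N$. We remove them by moving them to time $t$. Let
\[
F_s=qb_sp+pb_sq,\qquad \mathcal F_s=\sum_{j\ge2}F_s^{(j)},\qquad \mathcal E_{\rm in}=N\mu_1\big((q(B-\omega(B))q)^{(2)}\big).
\]
Up to a constant, $\cB=B^{(1)}+\mathcal F_0+\mathcal E_{\rm in}$. We have $\dot F_s=Y_s-qY_sq$, and $L(s)F_s=-Y_s$ by \eqref{LO} and \eqref{Y}. Hence
\[
T_{jl}:=i[w_{jl}(s),F_s^{(l)}]+Y_s^{(j)}
\]
satisfies $\omega_jT_{jl}=\omega_lT_{jl}=0$. By Lemma \ref{lem:one}, $\|(1-\Delta)^{1/2}F_s\|\le Ce^{Cs}$ and therefore $\|T_{jl}\|\le Ce^{Cs}$. Inserting the definition of $G$, we find
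\[
\partial_s\mathcal F_s+i[G(s),\mathcal F_s]=-Y_s^{(1)}+\mathcal E_s+\mathcal R_s,
\]
where
\begin{align*}
\mathcal E_s&=N\mu_2(T_{23})-N\mu_1\big((qY_sq)^{(2)}\big)+\mu_1\big((2Y_s-i[\widehat V_s,F_s])^{(2)}\big),\\
\mathcal R_s&=\mu_1(T_{12})+N^{-1}Y_s^{(1)} .
\end{align*}
By Step 1, $\mathcal R_s$ is small. The operators $\mathcal E_s$ and $\mathcal E_{\rm in}$ are tame and act only on the bath.

Now integrate $\partial_s(U(s)^*\mathcal F_sU(s))$ over $[0,t]$. Since $U(t)^*\mathcal F_tU(t)$ commutes with $A_t^{(1)}$, we obtain the exact identity $Z_t=i[A_t^{(1)},X]$ with
\[
X=B^{(1)}+\mathcal E_{\rm in}+\int_0^tU(s)^*\big(Y_s^{(1)}-\mathcal E_s-\mathcal R_s\big)U(s)\,ds .
\]

\subsection*{Step 4}
By \eqref{dec} and Lemma \ref{lem:one}, $X\approx b_t^{(1)}+X_{\rm b}$, where $X_{\rm b}$ is a tame operator on the bath. It commutes with $a_t^{(1)}$, so $Z_t\approx D_t^{(1)}$ and $Z_t^m\approx(D_t^m)^{(1)}$. Thus
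\[
\big(Z_t^m-(D_t^m)^{(1)}\big)\psi_N=R\,S\psi_N
\]
with $R$ small. Both $\psi_N$ and $S\psi_N$ lie in the kernel of $\cN$, and $\|S\psi_N\|=\|\varphi\|_{H^1}$. So this vector has norm at most $Ce^{Ct}N^{-1/2}$. Only $R^+=\mathcal O(N^{-1})$ contributes to its scalar product with $\psi_N$. \qed

\section{Ehrenfest time: Proof of Theorem \ref{thm:ehr}}\label{sec:ehr}

We may assume that $N$ is large. For bounded $E$, the commutator $[w_{jl},E]$ is understood as a bounded form on $H^1$. The maps $\omega_j$ and $\mu_k$ act on such forms because $\varphi\in H^1$.

\subsection*{Step 1}
We compute the action of the generator on a centered operator $E$. Sorting the pairs in $G$ by whether one or both particles occur in $E$, we find
\begin{equation}\label{comm0}
\begin{split}
i[G,\mu_k(E)]={}&\mu_{k+1}\Big(\sum_{j=1}^{k+1}i[w_{j,k+2},E]\Big)\\
&+\frac1N\mu_k\Big(\sum_{1\le j<l\le k+1}i[w_{jl},E]-\sum_{j=1}^{k+1}i[\widehat V^{(j)},E]\Big).
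\end{split}
\end{equation}
Each summand is centered in all bath variables except possibly those named $j$ and $l$. In each such bath variable we insert $1=(1-\omega_j)+\omega_j$. If an operator $F$ acts trivially on one of its $k$ bath variables, we delete that variable using
\begin{equation}\label{del}
\mu_k(F)=(1-k/N)\,\mu_{k-1}(F).
\end{equation}
For $j\ge2$, the term $\omega_j(i[w_{j,k+2},E])$ equals $L_jE$ once the variable $k+2$ is renamed $j$. Hence \eqref{comm0} becomes
\begin{equation}\label{comm}
i[G,\mu_k(E)]=\mu_k\Big(\sum_{j=2}^{k+1}L_jE\Big)+\mu_{k+1}(\Gamma_k^+E)+\sum_{r=1}^3\sum_{d=0}^{\min(2,k)}N^{-r}\mu_{k-d}(\Gamma_k^{r,d}E).
\end{equation}
The maps $\Gamma=\Gamma(s)$ do not depend on $N$ and take centered values, and $\Gamma_0^+E=i[w_{12},E^{(1)}]$. Each is a finite linear combination of commutators with some $w_{jl}(s)$ or $\widehat V_s^{(j)}$, followed by partial expectations and relabelings. The latter operations do not depend on $s$. Moreover,
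\[
|\langle\chi,[w_{jl},E]\xi\rangle|\le\|E\|\big(\|w_{jl}\chi\|\,\|\xi\|+\|\chi\|\,\|w_{jl}\xi\|\big).
\]
So Lemma \ref{lem:smooth}(a) gives, for $|I|\le1$ and weakly continuous $E(s)$,
\begin{equation}\label{Gam}
\Big\|\int_I\Gamma(s)E(s)\,ds\Big\|\le C_k\sup_{s\in I}\|E(s)\|.
\end{equation}

\subsection*{Step 2}
We construct the expansion. Fix $t$, and let $X$ be either $a_t^{(1)}=\mu_0(a_t)$ or $\cN/N=\mu_1(q^{(2)})$. For $k,l\ge0$ and $s\le t$, define centered operators $E_{k,l}(s)$ on $\fh^{\otimes(k+1)}$ by
\begin{equation}\label{hier}
-\partial_sE_{k,l}=\sum_{j=2}^{k+1}L_jE_{k,l}+\Phi_{k,l},\qquad
\Phi_{k,l}=\Gamma_{k-1}^+E_{k-1,l}+\sum_{r=1}^3\sum_{d=0}^2\Gamma_{k+d}^{r,d}E_{k+d,l-r}.
\end{equation}
Terms with a negative index are zero. The final data are $E_{0,0}(t)=a_t$ in the first case and $E_{1,0}(t)=q^{(2)}$ in the second, and all other $E_{k,l}(t)$ vanish. Nothing here depends on $N$. Call $n=k+2l$ the \emph{weight} of $(k,l)$. We claim that
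\begin{equation}\label{Ekl}
\|E_{k,l}(s)\|\le C_ne^{n\lambda(t-s)}.
\end{equation}

We argue by induction on $l$ and, for fixed $l$, on $k$. The operator $E_{0,0}$ is constant. For other indices, $\Phi_{k,l}$ involves only earlier coefficients. Their weights are at most $n'$, where $n'=n-1$ if $l=0$ and $n'=n$ if $l\ge1$.

On an interval $[s_1,s_2]$ of length at most one, $E_{k,l}(s)-\int_s^{s_2}\Phi_{k,l}$ has to solve a linear equation with bounded coefficients, and its source is bounded by \eqref{Gam}. So there is a unique bounded, weakly continuous solution, and it is centered. It differs from the homogeneous solution with the same value at $s_2$ by at most
\[
C\sup_{s\in[s_1,s_2]}\Big\|\int_s^{s_2}\Phi_{k,l}\Big\|\le Ce^{n'\lambda(t-s_2)}.
\]
Cutting $[s,t]$ at $t-1,t-2,\dots$ and using Lemma \ref{lem:tensor}, we get
\[
\|E_{k,l}(s)\|\le Ce^{k\lambda(t-s)}+C\sum_{0\le j\le t-s}e^{k\lambda(t-s-j)}e^{n'\lambda j}.
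\]
In both cases $k\ne n'$ and $\max(k,n')=n$. Summing the geometric series proves \eqref{Ekl}.

Define
\[
X_n(s)=\sum_{k+2l=n}N^{-l}\mu_k(E_{k,l}(s)),\qquad X_{\le K}=\sum_{n\le K}X_n .
\]
Then $X_n$ changes $\cN$ by at most $n$. By Lemma \ref{lem:block} and $1/N\le\nu$,
\begin{equation}\label{Xn}
\|X_n(s)\xi\|\le C_ne^{n\lambda(t-s)}\|\nu^{n/2}\xi\|.
\end{equation}

\subsection*{Step 3}
We bound the remainder. For $K\ge1$ and $0\le s_0\le t\le\tE$, we claim that
\begin{equation}\label{rem}
\big\|\big(U(t,s_0)^*XU(t,s_0)-X_{\le K}(s_0)\big)\xi\big\|\le C_KN^3\sup_{s_0\le s\le t}e^{K\lambda(t-s)}\|\nu^{K/2}U(s,s_0)\xi\|.
\end{equation}
The power of $N$ is large, but it does not depend on $K$.

Let $R(s)=\partial_sX_{\le K}+i[G,X_{\le K}]$. By \eqref{comm} and \eqref{hier}, all terms of weight at most $K$ cancel. So $R$ is a finite sum of terms $N^{-l}\mu_k(\Gamma E_{k',l'})$ with $k+2l>K\ge k'+2l'$. For $\chi,\xi\in\cH\cap H^1$ put $\chi_s=U(s,s_0)\chi$ and $\xi_s=U(s,s_0)\xi$. Since $X_{\le K}(t)=X$,
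\[
\big\langle\chi,\big(U(t,s_0)^*XU(t,s_0)-X_{\le K}(s_0)\big)\xi\big\rangle=\int_{s_0}^t\langle\chi_s,R(s)\xi_s\rangle\,ds .
\]
On $I=[s_1,s_2]$ with $|I|\le1$, let $\Psi(s)=\int_{s_1}^sR$. By \eqref{Gam}, \eqref{Ekl} and Lemma \ref{lem:block}, this is a bounded operator with
\[
\|\Psi(s)\zeta\|\le Ce^{K\lambda(t-s_2)}\|\nu^{K/2}\zeta\|.
\]
Integration by parts gives
\[
\int_I\langle\chi_s,R\xi_s\rangle\,ds=\langle\chi_{s_2},\Psi(s_2)\xi_{s_2}\rangle-\int_I\big(\langle\dot\chi_s,\Psi\xi_s\rangle+\langle\chi_s,\Psi\dot\xi_s\rangle\big)\,ds .
\]
We apply Lemma \ref{lem:smooth}(b) with $k=0$ to $\chi_s$ and with $k=K$ to $\xi_s$. This bounds the right side by $CN^2e^{K\lambda(t-s_2)}\|\chi\|\sup_I\|\nu^{K/2}\xi_s\|$. Summing over $O(\log N)$ intervals proves \eqref{rem}.

\subsection*{Step 4}
We improve Lemma \ref{lem:crude} so that $\lambda$ takes the place of $\Lambda$. Let $P_M$ be the projection onto $\cN+1\le M$, and put
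\[
\tau=\frac{\delta\log N}{8(\lambda+\Lambda)}.
\]
We first treat one time step. Fix $\epsilon>0$ and $r\in\mathbb N$. We claim that, uniformly in $1\le M\le N^{1-\delta/2}$ and in $s_0\le t\le\tE$ with $t-s_0\le\tau$,
\begin{equation}\label{step}
\|(1-P_{M^+})U(t,s_0)P_M\|\le C_rN^{-\epsilon r},\qquad M^+=N^\epsilon e^{2\lambda(t-s_0)}M .
\end{equation}

Take $X=\cN/N$ and set
\[
\widehat\nu=U(t,s_0)^*\nu\,U(t,s_0),\qquad \Sigma=\frac1N+X_{\le K}(s_0),\qquad \rho=e^{2\lambda(t-s_0)}\frac MN\in\Big[\frac1N,1\Big].
\]
Let $M'=(1+rK)M$. By \eqref{rem} and Lemma \ref{lem:crude},
\[
\|(\widehat\nu-\Sigma)P_{M'}\|\le CN^3\big(e^{(\lambda+\Lambda)\tau}\sqrt{M/N}\big)^K\le CN^{3-K\delta/8}\le CN^{-r},
\]
where we fix $K\ge8(r+3)/\delta$. Since $L(s)q=0$, we have $X_0=0$ and $X_1=\cN/N$. Using \eqref{Xn} for $n\ge2$, we obtain $\|\Sigma P_{M'}\|\le C\rho$. For $j\le r$, the range of $\Sigma^jP_M$ lies in that of $P_{M'}$. Since $\|\widehat\nu\|\le1$, the identity
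\[
\widehat\nu^{\,r}-\Sigma^r=\sum_{j=0}^{r-1}\widehat\nu^{\,r-1-j}(\widehat\nu-\Sigma)\Sigma^j
\]
gives
\[
\|\nu^rU(t,s_0)P_M\|=\|\widehat\nu^{\,r}P_M\|\le C\rho^r+CN^{-r}\le C\rho^r.
\]
On the range of $1-P_{M^+}$ we have $\nu>N^\epsilon\rho$. This proves \eqref{step}.

Now let $s\le(1-\delta)\tE$. The integer $n_0=\lceil\tE/\tau\rceil$ does not depend on $N$. For $0\le j\le n_0$ put
\[
s_j=\frac{js}{n_0},\qquad \epsilon=\frac{\delta}{2(n_0+1)},\qquad M_j=N^{(j+1)\epsilon}e^{2\lambda s_j}\le N^{1-\delta/2}.
\]
Applying \eqref{step} on each $[s_j,s_{j+1}]$ shows that $\|(1-P_{M_{n_0}})U(s)P_{M_0}\|$ decays faster than any power of $N$. Since $M_0=N^\epsilon\to\infty$, it follows that for all fixed $M$ and $K$
\begin{equation}\label{sharp}
\|\nu^{K/2}U(s)P_M\|\le C\big(N^{\delta/2-1}e^{2\lambda s}\big)^{K/2}.
\end{equation}

From now on $X=a_t^{(1)}$ and $t\le(1-\delta)\tE$. Inserting \eqref{sharp} into \eqref{rem} with $s_0=0$, we get for all fixed $M$ and $K$
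\begin{equation}\label{Aexp}
\big\|\big(A_t^{(1)}-X_{\le K}(0)\big)P_M\big\|\le CN^3\big(N^{\delta/2-1}e^{2\lambda t}\big)^{K/2}\le CN^{3-K\delta/4}.
\end{equation}

\subsection*{Step 5}
We take the commutator with $\cB$. Let $\widetilde Z=i[X_{\le K}(0),\cB]$. The operator $\cB$ has norm at most $CN$ and changes $\cN$ by at most one. So \eqref{Aexp} gives
\begin{equation}\label{Zexp}
\|(Z_t-\widetilde Z)P_M\|\le CN^{4-K\delta/4}.
\end{equation}
We have $[\mu_k(E),\cB]=\sum_{j=1}^{k+1}\mu_k([E,B^{(j)}])$. Recentering the variable $j$ and using \eqref{del} lowers the weight by at most one. Hence $\widetilde Z$ is a finite sum
\begin{equation}\label{Zsum}
\widetilde Z=\sum_{k,l}N^{-l}\mu_k(F_{k,l}),\qquad \|F_{k,l}\|\le Ce^{(k+2l+1)\lambda t}.
\end{equation}
The $F_{k,l}$ are centered and independent of $N$. They are independent of $K$ if $k+2l<K$.

The term of weight zero is $F_{0,0}=i[a_t,B]+\beta(0)$, where $\beta(s)=\omega_2(i[E_{1,0}(s),b_s^{(2)}])$. By \eqref{hier},
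\begin{equation}\label{E10}
-\partial_sE_{1,0}=L_2E_{1,0}+i[w_{12},a_t^{(1)}],\qquad E_{1,0}(t)=0 .
\end{equation}
Only $E_{1,0}p_2$ and $p_2E_{1,0}$ enter $\beta$, and their derivatives are bounded. So we may differentiate $\beta$. For one-body operators $O,O'$, the expression
\[
\omega([LO,O'])=\omega_1\omega_2\big([i[w_{12},O^{(2)}],O'^{(1)}]\big)
\]
is symmetric in $O$ and $O'$. Thus $\omega([LO,O'])+\omega([O,LO'])=0$. By \eqref{Y}, $\dot b_s=-Lb_s$ up to a constant, so the contributions of $L_2E_{1,0}$ and $\dot b_s$ to $\dot\beta$ cancel. What remains is
\[
\dot\beta(s)=-\omega_2\big(i[i[w_{12},a_t^{(1)}],b_s^{(2)}]\big)=-i[Lb_s,a_t]=-i[a_t,\dot b_s].
\]
Since $\beta(t)=0$, we get $\beta(0)=i[a_t,b_t-B]$ and $F_{0,0}=D_t$.

By Lemma \ref{lem:block}, a term of weight $n$ in \eqref{Zsum} has norm at most $Ce^{\lambda t}(e^{\lambda t}/\sqrt N)^n$ on the range of $P_M$. Together with \eqref{Zexp} for large $K$, this proves \eqref{ehr2}.

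\subsection*{Step 6}
It remains to compute the moments. We have $\|Z_t\|\le CN$ and $\|\widetilde ZP_M\|\le CN$. Telescoping as in Step 4 gives
\[
\|(Z_t^m-\widetilde Z^m)\psi_N\|\le CN^{m+3-K\delta/4}.
\]
We fix $K>2J$ so large that this is at most $CN^{-J-1}$.

Expand $\langle\psi_N,\widetilde Z^m\psi_N\rangle$ using \eqref{Zsum}. Consider the term with indices $(k_i,l_i)_{i\le m}$, and put $k=\sum k_i$ and $l=\sum l_i$. It is $N^{-k-l}$ times a sum over $k$ bath indices. The summand depends only on which indices coincide, and it is bounded by $Ce^{(m+k+2l)\lambda t}$. By centering, it vanishes if some bath particle occurs only once. Every remaining pattern involves $d\le k/2$ distinct particles and occurs $(N-1)\cdots(N-d)$ times. So the term is a polynomial in $1/N$ that contains only powers $N^{-j}$ with $2j\ge k+2l$.

Consequently $\langle\psi_N,\widetilde Z^m\psi_N\rangle$ is a polynomial in $1/N$ whose $j$-th coefficient is bounded by $Ce^{(m+2j)\lambda t}$. For $2j<K$ this coefficient is independent of $K$, and we call it $c_{m,j}(t)$. In particular $c_{m,0}=\omega(F_{0,0}^m)=\omega(D_t^m)$. Since $e^{2\lambda t}\le N$, the terms with $j>J$ are bounded by the right side of \eqref{ehr1}. \qed

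\section{Exponential growth: Proof of Theorem \ref{thm:growth}}\label{sec:growth}

We use the following facts \cite{Wei,Kwo,CGNT}. The equation $-\Delta Q+Q=Q^3$ has a positive radial solution on $\R^3$, which is smooth and decays exponentially together with its derivatives. The operators
\[
\mathsf L_-=1-\Delta-Q^2,\qquad \mathsf L_+=1-\Delta-3Q^2
\]
have essential spectrum $[1,\infty)$. The operator $\mathsf L_-$ is nonnegative, with kernel spanned by $Q$. The operator $\mathsf L_+$ has exactly one negative eigenvalue, which is simple, and its kernel is spanned by $\partial_1Q,\partial_2Q,\partial_3Q$.

The function $f=x\cdot\nabla Q+\frac32Q$ is orthogonal to $Q$ and satisfies $\mathsf L_+f=-2Q-Q^3$. Therefore
\begin{equation}\label{neg}
\langle f,\mathsf L_+f\rangle=-\tfrac34\int Q^4<0 .
\end{equation}

\subsection*{Step 1}
We construct the condensate. We may assume $\int v_0=-1$. Let $j_\varepsilon=-\varepsilon^{-3}v_0(\cdot/\varepsilon)$ for $\varepsilon>0$, and let $j_0$ be the Dirac mass. Convolution with $j_\varepsilon$ is norm continuous in $\varepsilon\ge0$ as a map $H^2\to L^\infty$. This follows from dominated convergence in Fourier space, because $\widehat{v_0}$ is bounded and continuous and $(1+|k|^2)^{-1}\in L^2$.

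Since $H^2$ is an algebra, the map
\[
(\varepsilon,R)\mapsto(1-\Delta)R-(j_\varepsilon*R^2)R,
\]
from real radial $H^2$ functions to real radial $L^2$ functions, is jointly continuous together with its derivative in $R$. At $(0,Q)$ this derivative is $\mathsf L_+$, which is invertible on radial functions. The implicit function theorem gives a continuous branch of zeros $Q_\varepsilon$ for small $\varepsilon\ge0$, with $Q_0=Q$. By the equation, $Q_\varepsilon\in H^4$.

The operators
\[
\mathsf L_{-,\varepsilon}=1-\Delta-j_\varepsilon*Q_\varepsilon^2,\qquad \mathsf L_{+,\varepsilon}=\mathsf L_{-,\varepsilon}-2Q_\varepsilon\,j_\varepsilon*(Q_\varepsilon\,\cdot\,)
\]
are uniformly bounded below. They converge to $\mathsf L_\mp$, respectively, in norm from $H^2$ to $L^2$, and hence in the norm resolvent sense. So for small $\varepsilon$ their spectra below a fixed small positive number consist of one and four eigenvalues, respectively, counted with multiplicity. We also know that $\mathsf L_{-,\varepsilon}Q_\varepsilon=0$ and $\mathsf L_{+,\varepsilon}\partial_iQ_\varepsilon=0$. Thus $\mathsf L_{-,\varepsilon}\ge c>0$ on $Q_\varepsilon^\perp$, and $\mathsf L_{+,\varepsilon}$ has exactly one negative eigenvalue. By \eqref{neg} and continuity, its form is negative on some vector in $Q_\varepsilon^\perp$. Finally $Q_\varepsilon>0$, since it is a ground state of $\mathsf L_{-,\varepsilon}$ and is close to $Q$.

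The function $\varepsilon\mapsto\|Q_\varepsilon\|^2/\varepsilon$ is continuous and diverges as $\varepsilon\downarrow0$. So every sufficiently large $\gamma$ equals $\|Q_\varepsilon\|^2/\varepsilon$ for some small $\varepsilon$, which we now fix. Put
\[
\varphi(x)=\varepsilon^{3/2}Q_\varepsilon(\varepsilon x)/\|Q_\varepsilon\|,\qquad h=-\Delta+v*\varphi^2 .
\]
Then $(v*\varphi^2)(x)=-\varepsilon^2(j_\varepsilon*Q_\varepsilon^2)(\varepsilon x)$, so $h\varphi=-\varepsilon^2\varphi$. Hence $\varphi_t=e^{i\varepsilon^2t}\varphi$ and $u_t=e^{-ith}$.

On the real-valued functions orthogonal to $\varphi$, define
\[
\ell=h+\varepsilon^2,\qquad \mathsf Kf=2q\big(\varphi\;v*(\varphi f)\big).
\]
The operator $\mathsf K$ is bounded and symmetric. By scaling, $\ell\ge c\varepsilon^2>0$, and the maximal dimension of a subspace on which the form of $\ell+\mathsf K$ is negative is one.

\subsection*{Step 2}
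We determine the growth of the Bogoliubov dynamics. Write $\eta_t=e^{i\varepsilon^2t}(f_t+ig_t)$ with $f_t,g_t$ real. Then \eqref{bog} reads
\[
\dot f=\ell g,\qquad \dot g=-(\ell+\mathsf K)f .
\]
Let $\Omega=\ell^{1/2}(\ell+\mathsf K)\ell^{1/2}$ be the self-adjoint operator defined by the closed form $\|\ell\alpha\|^2+\langle\ell^{1/2}\alpha,\mathsf K\ell^{1/2}\alpha\rangle$ on $D(\ell)$. The map $\ell^{1/2}$ is a bijection from $D(\ell)$ onto the form domain of $\ell+\mathsf K$. So the negative spectrum of $\Omega$ is one simple eigenvalue, which we write as $-\lambda^2$ with $\lambda>0$. Let $\alpha_*$ be a normalized eigenvector and put $f_*=\ell^{1/2}\alpha_*$.

For $H^2$ data, $\alpha=\ell^{-1/2}f$ satisfies $\dot\alpha=\ell^{1/2}g$ and is a finite-energy solution of $\ddot\alpha=-\Omega\alpha$. For large $b$ we have $\frac12\ell^2\le\Omega+b\le C\ell^2$. By operator monotonicity of the square root, $\|f\|+\|g\|$ is therefore equivalent to
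\[
\|(\Omega+b)^{1/4}\alpha\|+\|(\Omega+b)^{-1/4}\dot\alpha\|.
\]
On $\alpha_*^\perp$ we have $\Omega\ge0$. By the spectral theorem, the propagator of $\ddot\alpha=-\Omega\alpha$ is bounded there by $C(1+|t|)$ in this norm. The component along $\alpha_*$ is a combination of $e^{\lambda t}$ and $e^{-\lambda t}$. This description extends to $L^2$ data by density, so $\lambda$ is a growth bound.

If $B$ is real, the datum $\eta_0=-iqB\varphi$ corresponds to $f_0=0$ and $g_0=-qB\varphi$. Hence
\begin{equation}\label{ft}
f_t=-\frac{\sinh\lambda t}{\lambda}\langle f_*,B\varphi\rangle f_*+O(1+t)\qquad\text{in }L^2 .
\end{equation}

\subsection*{Proof of (i)}
By \eqref{ft} and \eqref{conv}, $W_t[\eta_t]=2v*(\varphi f_t)=e^{\lambda t}W_*+O(1+t)$ in $L^\infty$, for some $W_*\in L^\infty$. So \eqref{D} gives, in operator norm,
\[
u_tb_tu_t^*=e^{\lambda t}B_*+O(1+t^2),\qquad B_*=\int_0^\infty e^{-\lambda r}e^{-irh}W_*e^{irh}\,dr .
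\]
Thus $\|D_t\varphi\|=\sqrt\kappa\,e^{\lambda t}+O(1+t^2)$ with $\kappa=\|[A,B_*]\varphi\|^2$. By \eqref{mean} and \eqref{ft},
\begin{equation}\label{meangrowth}
\omega(D_t)=-2\langle A\varphi,f_t\rangle=\lambda^{-1}\langle f_*,A\varphi\rangle\langle f_*,B\varphi\rangle e^{\lambda t}+O(1+t).
\end{equation}
Since $|\omega(D_t)|\le\|D_t\varphi\|$, we have $\kappa>0$. Now apply \eqref{ehr1} with $m=2$ and $J=0$.

\subsection*{Proof of (ii)}
The first claim follows from \eqref{meangrowth} and \eqref{ehr1} with $m=1$ and $J=0$. The second follows from \eqref{meangrowth} and the bound
\[
|\langle\psi_N,Z_t\psi_N\rangle|\le2\|A\|\,\|(\cB-N\omega(B))\psi_N\|\le C\sqrt N=Ce^{\lambda\tE},
\]
which holds at all times.

\subsection*{Proof of (iii)}
For $A=B=p$ we have $\eta_t=0$ and $a_t=b_t=p$, so $D_t=0$. Since $\cB=N-q_1-\cN$,
\[
Z_t\psi_N=i(q_1+\cN)A_t^{(1)}\psi_N .
\]
At fixed $t$, \eqref{Aexp} and \eqref{Xn} give $A_t^{(1)}\psi_N=\psi_N+\mu_1(E_{1,0}(0))\psi_N+O(1/N)$. The middle term lies in the sector $\cN=1$ and is a sum of $N-1$ orthogonal vectors. Therefore
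\[
\liminf_{N\to\infty}NC_N(t)\ge\|E_{1,0}(0)\varphi^{\otimes2}\|^2 .
\]
The source in \eqref{E10} is now bounded and strongly continuous. Hence $E_{1,0}(0)\varphi^{\otimes2}=it\,w_{12}(0)\varphi^{\otimes2}+o(t)$ as $t\downarrow0$. The function $w_{12}(0)\varphi^{\otimes2}=q_1q_2v(x_1-x_2)\varphi^{\otimes2}$ is the integral kernel of $\mathsf K/2$. It is nonzero because $\ell>0$ while $\ell+\mathsf K$ has a negative direction. \qed

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

Let $d=\omega(D_t)$. The variance of $N^{-1}\sum_jD_t^{(j)}$ in $\psi_N$ is at most $\|D_t\|^2/N$. By permutation symmetry and the triangle inequality,
\[
\|(\overline Z_t-d)\psi_N\|\le\|(Z_t-D_t^{(1)})\psi_N\|+N^{-1/2}\|D_t\|.
\]
Moreover $\overline Z_t$ and $Z_t$ have the same expectation in $\psi_N$, so
\[
\langle\psi_N,\overline Z_t^{\,2}\psi_N\rangle-d^2=\|(\overline Z_t-d)\psi_N\|^2+2d\big(\langle\psi_N,Z_t\psi_N\rangle-d\big).
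\]
For any growth bound $\lambda$ we have $\|D_t\|\le Ce^{\lambda t}$. Both claims now follow from Theorems \ref{thm:rate} and \ref{thm:ehr} with $m=1$. \qed

\section{Conclusions and future directions}

For mean-field bosons, the OTOC between one particle and the gas is to leading order a one-body OTOC that includes the response of the mean field. The corrections are governed by the parameter $e^{2\lambda t}/N$. At an unstable soliton this gives exponential growth over a time of order $\log N$, which answers the question raised in \cite{LR} of whether such growth can be proved. Several problems remain.

\begin{itemize}
\item Our results stop at $(1-\delta)\tE$. They do not describe the window $t=\tE+O(1)$, in which all terms of the expansion may be of the same size.
\item The growth in Theorem \ref{thm:growth} comes from an unstable stationary state, which by itself does not imply chaos \cite{XSC}. Theorem \ref{thm:ehr} also applies to chaotic Hartree trajectories, but we do not construct any.
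\item We do not know whether Theorem \ref{thm:ehr} holds under \eqref{V} alone.
\end{itemize}

\end{document}
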